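\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Rad}{\operatorname{Rad}}

\begin{document}
\title[Engel's theorem fails for closed Lie algebras]{Engel's theorem fails for closed Lie algebras of quasinilpotent operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct operators $X$ and $Y$ on a Hilbert space such that the norm-closed Lie algebra they generate consists of quasinilpotent operators, while $XY$ is not quasinilpotent. This answers a question of Wojty\'nski. The Banach algebra generated by $X$ and $Y$ is even semisimple. The same construction shows that the analogue of Kolchin's theorem for groups also fails.
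\end{abstract}

\maketitle

Engel's theorem says that a Lie algebra of nilpotent matrices can be put in strictly triangular form. Equivalently, the associative algebra that it generates consists of nilpotent matrices. For operators on a Banach space, the natural substitute for nilpotence is \emph{quasinilpotence}, that is, the vanishing of the spectral radius $\rho(T)=\lim\|T^n\|^{1/n}$. The following question goes back to Wojty\'nski \cite{W1}: \emph{does a norm-closed Lie algebra of quasinilpotent operators generate an associative algebra of quasinilpotent operators?}

Shulman and Turovskii \cite{ST1} proved that the answer is yes for Lie algebras of compact operators. Cao \cite{C} reached the same conclusion when the generated Banach algebra consists of polynomially compact operators, and when the Lie algebra is nilpotent modulo the compact operators. In the other direction, Guinand \cite{Gu} found a semigroup of nilpotent operators whose linear span contains an operator that is not quasinilpotent. Hadwin, Nordgren, Radjabalipour, Radjavi and Rosenthal \cite{HN} found an algebra of nilpotent operators with semisimple norm closure. The latter example shows how easily quasinilpotence is lost in passing to a closure, and neither example decides Wojty\'nski's question. To our knowledge it has remained open.

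We show that the answer is no. The failure occurs on Hilbert space, and already for a product of two elements of the Lie algebra.

All Banach spaces below are complex, operators are bounded, and closures are taken in the norm topology. A Banach algebra is \emph{semisimple} if its Jacobson radical is zero.

\begin{thm}\label{main}
There are operators $X,Y$ on a separable Hilbert space with the following properties, where $\cL$ is the closed Lie algebra and $\cA$ the closed unital associative algebra generated by $X$ and $Y$.

(i) Every element of $\cL$ is quasinilpotent. In fact,
\[
\lim_{n\to\infty}\ \sup\{\|Z^n\|^{1/n}: Z\in\cL,\ \|Z\|\le1\}=0.
\]

(ii) The operator $XY$ is not quasinilpotent.

(iii) The algebra $\cA$ is semisimple.
\end{thm}

The closed non-unital algebra generated by $\cL$ is an ideal of $\cA$, so it is semisimple too. Thus it has no non-zero ideal consisting of quasinilpotent operators.

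The proof in the compact case passes from the Lie algebra to the group of its exponentials; see the account in the introduction of \cite{ST2}. The counterpart of Engel's theorem for groups is Kolchin's theorem: if $G$ is a group of unipotent matrices, then the span of the matrices $g-1$, $g\in G$, is a nilpotent algebra. This has no analogue on Hilbert space either.

\begin{thm}\label{group}
There is a two-generator group $G$ of operators on a separable Hilbert space such that $g-1$ is nilpotent for all $g\in G$, and every operator in the closure of $G$ has spectrum $\{1\}$, but the linear span of $\{g-1:g\in G\}$ contains an operator that is not quasinilpotent. The closed linear span of $G$ is semisimple.
\end{thm}

We first record a consequence of Theorem~\ref{main}, and a limit to how far it can be improved.

A Banach--Lie algebra $\fg$ is called \emph{quasinilpotent} if $\ad z$ is quasinilpotent for every $z\in\fg$. Wojty\'nski \cite{W2} proved that these are exactly the complex Banach--Lie algebras whose Baker--Campbell--Hausdorff series converges everywhere; see also \cite[Theorem 15.8.17]{GN}.

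\begin{cor}\label{adjoint}
There is a separable quasinilpotent Banach--Lie algebra with elements $u,v$ such that $(\ad u)(\ad v)$ is not quasinilpotent.
\end{cor}

\begin{proof}
Let $\cL$ act on $H$ as in Theorem~\ref{main}, and form the semidirect product $\fg=\cL\ltimes H$, in which $H$ is an abelian ideal. The operator $\ad(Z,\xi)$ acts on $H$ as $Z$, and on $\fg/H=\cL$ as $W\mapsto ZW-WZ$. Left and right multiplication by $Z$ are commuting quasinilpotent operators on $\cA$, so their difference is quasinilpotent, and so is its restriction to $\cL$. Hence $\ad(Z,\xi)$ is quasinilpotent. On the other hand, $\ad(X,0)\ad(Y,0)$ restricts to $XY$ on $H$.
\end{proof}

In our example every Lie polynomial in $X$ and $Y$ will be nilpotent. This cannot be arranged for all the elements of $\cL$, as follows readily from a theorem of Zelmanov.

\begin{prop}\label{nil}
A closed Lie algebra $\cL$ of nilpotent operators on a Banach space $E$ generates a nilpotent (non-unital) associative algebra.
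\end{prop}

\begin{proof}
By Baire's theorem, for some $n$ the polynomial map $Z\mapsto Z^n$ vanishes on a non-empty open subset of $\cL$, and hence on $\cL$. For $z\in\fg=\cL\ltimes E$, the operator $(\ad z)^{2n-1}$ maps $\fg$ into $E$, so $(\ad z)^{3n-1}=0$. A Lie algebra of characteristic zero that satisfies an Engel identity is nilpotent \cite{Z}. If $c$ is the class of $\fg$, then $Z_1\cdots Z_c\,\xi=0$ for all $Z_i\in\cL$ and $\xi\in E$.
\end{proof}

\bigskip

The rest of the paper is devoted to Theorems~\ref{main} and~\ref{group}. We first construct a graded algebra in which the powers of all Lie elements have superlinearly growing order, while the powers of $xy$ survive. We then complete this algebra with respect to a weight that is subexponential, but only just.

Several of the devices have earlier sources. Imposing relations on symmetrized products goes back to Golod \cite{Go}. Nested subspaces of homogeneous components are used to define nil algebras by Lenagan and Smoktunowicz \cite{LeS}. The count in Lemma~\ref{count} plays a gap in exponential growth against the slower growth of commutative monomials, a technique used by Larsen and Shalev \cite{LaS} to produce polynomial identities. The principle that subexponential weights do not change spectra is due to Gelfand, Raikov and Shilov \cite{GRS}. The proofs below do not depend on results from these works.

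Let $R=\C\langle x,y\rangle=\bigoplus_{N\ge0}R_N$ be the free algebra, graded by degree. For a graded algebra $B$ we write $B_{>d}=\bigoplus_{N>d}B_N$. A \emph{Lie polynomial} is an element of the Lie algebra generated by $x$ and $y$. The words form an orthonormal basis for a Hilbert norm $|\cdot|$ on $R$, and also for a symmetric \emph{bilinear} form $\langle\cdot,\cdot\rangle$. For homogeneous elements $a,b,c,d$ with $\deg a=\deg c$, we have
\[
|ab|=|a|\,|b|,\qquad \langle ab,cd\rangle=\langle a,c\rangle\langle b,d\rangle .
\]
If $B$ is the quotient of $R$ by a graded ideal, we give each $B_N$ the quotient norm, again written $|\cdot|$. It is a Hilbert norm, and $|ab|\le|a|\,|b|$ for homogeneous $a,b\in B$.

\begin{prop}\label{graded}
There are a graded quotient $B$ of $R$ and positive integers $k_j,d_j$ $(j\ge0)$, with $d_j$ and $d_j/k_j$ increasing to infinity, such that the following hold in $B$.

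(a) $z^{k_j}\in B_{>d_j}$ for every Lie polynomial $z$ and every $j$.

(b) $|(xy)^m|\ge 8^{-m}$ for every $m\ge1$.
\end{prop}

Three lemmas are needed for the proof. Let $T_n$ be the ideal of $R$ generated by the powers $a^n$, $a\in R_{>0}$. By polarization, $T_n$ is spanned by the elements $p\,\sigma(a_1,\ldots,a_n)\,q$, where $p,q\in R$ and $a_i\in R_{>0}$ are homogeneous and
\[
\sigma(a_1,\ldots,a_n)=\sum_{\tau\in S_n}a_{\tau(1)}\cdots a_{\tau(n)}.
\]
In particular, $T_n$ is graded. By a \emph{real plane} in $R_\ell$ we mean a two-dimensional real vector space of elements of $R_\ell$ with real coefficients. If $U$ is a real plane, then $U^n$ denotes the real span of the products of $n$ elements of $U$. It has dimension $2^n$.

\begin{lem}\label{count}
Let $U$ be a real plane in $R_\ell$. For all sufficiently large $n$, there is a real plane $U'\subset U^n$ with $\langle T_n,U'\rangle=0$.
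\end{lem}

\begin{proof}
The elements $a\in R$ such that $\langle paq,U^m\rangle=0$ for all words $p,q$ and all $m\ge0$ form a graded ideal. Let $Q$ be the quotient of $R$ by this ideal, and put $q_d=\dim Q_d$ and $\theta=2^{1/\ell}$.

Fix a basis of $U$. The dual of $Q_d$ is spanned by the functionals $a\mapsto\langle paq,u_1\cdots u_m\rangle$, where the $u_i$ are basis vectors and $\deg p+d+\deg q=m\ell$. If $\deg p\ge\ell$, such a functional is a scalar multiple of the one obtained by deleting $u_1$ and the first $\ell$ letters of $p$. The same applies at the other end, so we may assume that $\deg p,\deg q<\ell$. Then $m<d/\ell+2$, and therefore
\begin{equation}\label{growth}
q_d\le 4^{\ell+1}\theta^d .
\end{equation}

Now choose a homogeneous basis of $Q$. The image of $T_n$ in $Q$ is spanned by the elements $e\,\sigma(e_1,\ldots,e_n)\,e'$, where $e,e'$ are basis elements and $\{e_1,\ldots,e_n\}$ is a multiset of basis elements of positive degree. Let $c(n,N)$ be the number of such choices of total degree $N$. Then
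\[
\sum_{n,N\ge0}c(n,N)s^nt^N=\Bigl(\sum_{d\ge0}q_dt^d\Bigr)^2\prod_{d\ge1}(1-st^d)^{-q_d}.
\]
Take $s=\theta$ and $t=\theta^{-1-1/(2\ell)}$. We have $st^d\le\theta t<1$ for $d\ge1$, and $\sum q_dt^d<\infty$ by \eqref{growth}. So the right side has a finite value $C$, and
\[
c(n,n\ell)\le Cs^{-n}t^{-n\ell}=C\,2^n\theta^{-n/2}.
\]
For $u\in U^n$, the number $\langle a,u\rangle$ depends only on the component of degree $n\ell$ of the image of $a$ in $Q$. The requirement $\langle T_n,u\rangle=0$ therefore imposes at most $2c(n,n\ell)$ real linear conditions on $u$. For large $n$ this is at most $2^n-2$.
\end{proof}

Let $U_0$ be the real span of $x^2y^4$ and $x^4y^2$, and let $\ell_0=6$. Applying Lemma~\ref{count} repeatedly, we choose integers $n_j\ge\ell_j$ and real planes
\[
U_{j+1}\subset U_j^{\,n_j}\subset R_{\ell_{j+1}},\qquad \ell_{j+1}=n_j\ell_j,\qquad\langle T_{n_j},U_{j+1}\rangle=0 .
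\]
Let $I$ be the graded ideal of all $a\in R$ such that $\langle paq,U_i\rangle=0$ for all words $p,q$ and all $i\ge0$. Put $A=R/I$.

\begin{lem}\label{order}
We have $a^{2n_j}\in A_{>\ell_{j+1}}$ for every $a\in A_{>0}$ and every $j$.
\end{lem}

\begin{proof}
Lift $a$ to $R_{>0}$. Each homogeneous component of $a^{2n_j}$ is a sum of products $bb'$, where $b$ and $b'$ are homogeneous components of $a^{n_j}$. These lie in $T_{n_j}$ and have degree at least $n_j$. It suffices to show that if $\deg b+\deg b'\le\ell_{j+1}$, then $\langle pbb'q,U_i\rangle=0$ for all words $p,q$ and all $i$.

For $i\le j$ this holds because $2n_j>\ell_i$. For $i>j$, the space $U_i$ is contained in a power of $U_{j+1}$. So it is enough to pair $pbb'q$ with a product $v_1\cdots v_r$ of the same degree, where each $v_h\in U_{j+1}$. Divide the positions of the letters into $r$ consecutive blocks of length $\ell_{j+1}$. The interval occupied by $bb'$ has at most one block boundary in its interior. Hence one of $b,b'$, call it $b''$, lies within a single block, say the $h$th. Expand the other one as a linear combination of words. Each resulting pairing factors over the blocks, and its $h$th factor has the form $\langle p'b''q',v_h\rangle$. This is zero, since $p'b''q'\in T_{n_j}$.
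\end{proof}

Define a homomorphism $\varphi\colon R\to R\otimes R$ by
\[
\varphi(x)=x\otimes1+1\otimes y,\qquad \varphi(y)=y\otimes1+1\otimes x.
\]
A \emph{run} of a word is a maximal block of consecutive equal letters. We call a word \emph{even} if all its runs have even length.

\begin{lem}\label{shuffle}
Let $a$ and $b$ be even words of length $\ell\ge1$. The coefficient of $a\otimes b$ in $\varphi((xy)^\ell)$ is $1$ if $a=b$, and $0$ otherwise.
\end{lem}

\begin{proof}
Each of the $2\ell$ factors of $(\varphi(x)\varphi(y))^\ell$ has one term containing $x$ and one containing $y$. The terms of the product are thus indexed by words $w=w_1\cdots w_{2\ell}$. The letter $w_i$ goes to the left tensor factor if $i$ is odd and $w_i=x$, or if $i$ is even and $w_i=y$. Otherwise it goes to the right. So two adjacent letters of $w$ go to the same side exactly when they are different.

Suppose that $w$ gives $a\otimes b$. A run of length one in $w$ would go to the same side as its neighbours, and would be a run of length one in $a$ or $b$. Hence every run of $w$ has length at least two. It is divided between the two sides into non-empty parts whose lengths differ by at most one. These parts are precisely the runs of $a$ and of $b$, so their lengths are even, and therefore equal. Thus $a=b$, and $w$ is obtained from $a$ by doubling every letter. Conversely, this word $w$ does give $a\otimes a$.
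\end{proof}

\begin{proof}[Proof of Proposition~\ref{graded}]
Let $B$ be the quotient of $R$ by the kernel of the composite of $\varphi$ with $R\otimes R\to A\otimes A$. Then $B$ embeds in $A\otimes A$, graded by total degree. Put $k_j=4n_j$ and $d_j=\ell_{j+1}$, so that $d_j/k_j=\ell_j/4$.

Let $z\mapsto z'$ be the automorphism of $R$ exchanging $x$ and $y$. The elements $z$ with $\varphi(z)=z\otimes1+1\otimes z'$ form a Lie algebra containing $x$ and $y$. For a Lie polynomial $z$ we therefore have
\[
\varphi(z^{k_j})=\sum_{i=0}^{k_j}\binom{k_j}{i}\,z^i\otimes(z')^{k_j-i}.
\]
In each term one of the exponents is at least $2n_j$. So (a) follows from Lemma~\ref{order}.

For (b), fix $j$, write $\ell=\ell_j$, and choose $f\in U_j$ with $|f|=1$. The functional $\lambda(a\otimes b)=\langle a,f\rangle\langle b,f\rangle$ on $R\otimes R$ factors through $A\otimes A$, so $\mu=\lambda\circ\varphi$ factors through $B$. Every word occurring in $f$ is a product of copies of $x^2y^4$ and $x^4y^2$, and so is even. Since $f$ has real coefficients, Lemma~\ref{shuffle} gives
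\[
\mu((xy)^\ell)=\sum_w\langle w,f\rangle^2=1,
\]
where $w$ runs over the words of length $\ell$. If $v$ is a word of length $2\ell$, then $\varphi(v)$ is a sum of $4^\ell$ tensor products of words, so $|\mu(v)|\le4^\ell$. There are $4^\ell$ such words $v$, so $\mu$ has norm at most $8^\ell$ on $R_{2\ell}$, and hence on $B_{2\ell}$. This proves (b) for $m=\ell_j$.

The sequence $|(xy)^m|$ is submultiplicative. Thus $|(xy)^m|^{1/m}$ converges to its infimum, which must be at least $1/8$.
\end{proof}

We next define the operators. Let $B$ be as in Proposition~\ref{graded}, and put
\[
\gamma=\lim_{m\to\infty}|(xy)^m|^{1/m}=\inf_m|(xy)^m|^{1/m}\ge1/8 .
\]
Consider the graded ideals of $B$ modulo which $|(xy)^m|\ge\gamma^m$ still holds for all $m\ge1$. The union of a chain of such ideals is another one, because each $B_N$ is finite-dimensional. So there is a maximal such ideal, and we replace $B$ by the corresponding quotient. Property (a) and the value of $\gamma$ are unchanged, and we gain one more property:

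\smallskip
\emph{(c) If $K$ is a non-zero graded ideal of $B$, then $|(xy)^m-b|<\gamma^m$ for some $m\ge1$ and some $b\in K\cap B_{2m}$.}
\smallskip

Put $c_j=d_j/k_j$. For $N\ge1$, let $j(N)$ be the least $j$ with $N\le d_j$, and set
\[
\alpha_N=c_{j(N)}^{-1/2}+N^{-1/2},\qquad \psi(N)=\alpha_1+\cdots+\alpha_N,\qquad\psi(0)=0.
\]
The numbers $\alpha_N$ decrease to zero. Hence $\psi$ is increasing and subadditive, and $\psi(N)/N\to0$. We also have
\begin{equation}\label{big}
\psi(d_j)\ge d_jc_j^{-1/2}=k_j\sqrt{c_j}
\end{equation}
and
\begin{equation}\label{intercept}
\psi(N)-N\alpha_N\ge\sum_{i=1}^N\bigl(i^{-1/2}-N^{-1/2}\bigr)\ge\sqrt N-2 .
\end{equation}

Let $H$ be the Hilbert space completion of $B$ in the norm
\[
\Bigl\|\sum_N\xi_N\Bigr\|^2=\sum_Ne^{2\psi(N)}|\xi_N|^2\qquad(\xi_N\in B_N),
\]
and let $H_{>d}$ be the closure of $B_{>d}$. Write $\Omega\in H$ for the identity element of $B$, which is a unit vector. For $b\in B$, let $\pi(b)$ denote left multiplication by $b$. By the subadditivity of $\psi$ it extends to an operator on $H$, and
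\begin{equation}\label{norm}
\|\pi(b)\|=\|\pi(b)\Omega\|=e^{\psi(N)}|b|\qquad(b\in B_N).
\end{equation}
Since $\psi(N)/N\to0$, it follows that
\begin{equation}\label{radius}
\rho(\pi(b))=\lim_{n\to\infty}|b^n|^{1/n}\le|b|\qquad(b\in B_N).
\end{equation}
We set $X=\pi(x)$ and $Y=\pi(y)$. Thus $\cA$ is the closure of $\pi(B)$.

The weight forces the homogeneous components of an operator in the unit ball of $\cA$ to be small, but it has little effect on how the operator acts in high degrees. The next lemma combines these two facts.

\begin{lem}\label{tail}
Given $d\ge0$ and $\epsilon>0$, there is an integer $M$ such that every $S\in\cA$ with $\|S\|\le1$ and $S\Omega\in H_{>d}$ satisfies
\[
\bigl\|S|_{H_{>M}}\bigr\|\le\epsilon+\sum_{N>d}e^{-\psi(N)}.
\]
\end{lem}

\begin{proof}
Write $S\Omega=\sum_{N>d}b_N$ with $b_N\in B_N$, and put $\beta_N=e^{\psi(N)}|b_N|$. Then $\sum\beta_N^2\le1$. For homogeneous $\xi\in B$ we have
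\begin{equation}\label{action}
S\xi=\sum_Nb_N\xi .
\end{equation}
Indeed, this relation between $S\xi$ and $S\Omega$ holds for $S\in\pi(B)$, and it extends to $\cA$ by the continuity of each homogeneous component.

The block of $S$ from $B_m$ to $B_{m+N}$ therefore has norm at most $\beta_N\kappa(m,N)$, where
\[
\kappa(m,N)=\kappa(N,m)=e^{\psi(m+N)-\psi(m)-\psi(N)}.
\]
So $\|S|_{H_{>M}}\|$ is at most the norm on $\ell^2$ of the scalar matrix whose $(m+N,m)$ entry is $\beta_N\kappa(m,N)$, for $m>M$ and $N>d$. By \eqref{intercept},
\begin{equation}\label{kappa}
\kappa(m,N)\le e^{N\alpha_m-\psi(N)}\le e^{2-\sqrt N}\qquad(1\le N\le m).
\end{equation}
We split the matrix into two parts.

The entries with $N\le m$ form a sum of weighted shifts, one for each $N$. The norm of this part is at most
\[
\sum_{N>d}e^{N\alpha_{\max(M,N)}-\psi(N)}.
\]
By \eqref{kappa} and dominated convergence, this tends to $\sum_{N>d}e^{-\psi(N)}$ as $M\to\infty$.

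For the entries with $N>m$, symmetry and \eqref{kappa} give $\kappa(m,N)\le e^{2-\sqrt m}$. The square of the Hilbert--Schmidt norm of this part is then at most $\sum_{m>M}e^{4-2\sqrt m}$, which tends to zero. Neither estimate depends on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let
\[
\cN=\{T\in\cA: T^{k_j}\Omega\in H_{>d_j}\text{ for all }j\}.
\]
This set is closed and is stable under multiplication by scalars. By (a) it contains every Lie polynomial in $X$ and $Y$, so it contains $\cL$. We prove (i) with $\cN$ in place of $\cL$.

The sum $C=\sum_{N\ge0}e^{-\psi(N)/2}$ is finite by \eqref{intercept}, and $C\ge1$. By \eqref{big},
\[
\sum_{N>d_j}e^{-\psi(N)}\le Ce^{-\psi(d_j)/2}\le Ce^{-k_j\sqrt{c_j}/2}.
\]
Fix $j$ and put $\eta=2Ce^{-k_j\sqrt{c_j}/2}$. Lemma~\ref{tail} provides $M$ such that, for every $T\in\cN$ with $\|T\|\le1$, the operator $S=T^{k_j}$ has norm at most $\eta$ on $H_{>M}$. By \eqref{action}, $S$ strictly raises degrees. So it preserves $H_{>M}$, and $S^{M+1}$ maps $H$ into $H_{>M}$. Writing $q=\lfloor n/k_j\rfloor$, we obtain
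\[
\|T^n\|\le\|S^q\|\le\eta^{\,q-M-1}\qquad(q>M).
\]
Therefore
\[
\limsup_{n\to\infty}\ \sup\{\|T^n\|^{1/n}:T\in\cN,\ \|T\|\le1\}\le\eta^{1/k_j}\le2Ce^{-\sqrt{c_j}/2}.
\]
Letting $j\to\infty$ proves (i).

By \eqref{radius} we have $\rho(XY)=\gamma>0$, which is (ii).

For (iii), let $V_t$ be the unitary operator that multiplies $B_N$ by $e^{iNt}$. Conjugation by $V_t$ is an automorphism of $\cA$, so it preserves the closed ideal $\Rad\cA$. Let $T\in\cA$, and write $T\Omega=\sum b_N$ with $b_N\in B_N$. The function $t\mapsto V_tTV_t^*$ is norm continuous, and
\[
\pi(b_N)=\frac1{2\pi}\int_0^{2\pi}e^{-iNt}\,V_tTV_t^*\,dt .
\]
Both assertions are clear for $T\in\pi(B)$, and they follow in general by approximation.

Suppose that $0\ne T\in\Rad\cA$. Then $\pi(b_N)\in\Rad\cA$ for all $N$, and some $b_N$ is non-zero by \eqref{action}. This element generates a non-zero graded ideal $K$ of $B$ with $\pi(K)\subset\Rad\cA$. Choose $m$ and $b\in K\cap B_{2m}$ as in (c). Adding an element of the radical does not change the spectrum, so \eqref{radius} gives
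\[
\gamma^m=\rho\bigl((XY)^m\bigr)=\rho\bigl(\pi((xy)^m-b)\bigr)\le|(xy)^m-b|<\gamma^m .
\]
This contradiction shows that $\Rad\cA=0$.
\end{proof}

We remark that every element of $\cN\cap\pi(B)$ is nilpotent. Indeed, if $\pi(b)\in\cN$ and $b$ has degree $D$, then the non-zero components of $b^{k_j}$ have degree greater than $d_j$ and at most $Dk_j$. So $b^{k_j}=0$ as soon as $c_j\ge D$. In particular, all Lie polynomials in $X$ and $Y$ are nilpotent, as stated before Proposition~\ref{nil}.

\begin{proof}[Proof of Theorem~\ref{group}]
Let $G$ be the group generated by $e^X$ and $e^Y$. Since $X$ and $Y$ are nilpotent, $G\subset\pi(B)$. Let $g=\pi(b)\in G$, and fix $j$. In the algebra $B/B_{>d_j}$, whose ideal of positive degree is nilpotent, the Baker--Campbell--Hausdorff formula gives $b=e^z$ for some Lie polynomial $z$. There $b-1=zh$, where $h$ is a polynomial in $z$, and so
\[
(b-1)^{k_j}=z^{k_j}h^{k_j}=0
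\]
by (a). Hence $g-1\in\cN\cap\pi(B)$, and $g-1$ is nilpotent. As $\cN$ is closed and consists of quasinilpotent operators, every operator in the closure of $G$ has spectrum $\{1\}$.

The linear span of $\{g-1:g\in G\}$ is an algebra, because
\[
(g-1)(g'-1)=(gg'-1)-(g-1)-(g'-1).
\]
It contains $X$ and $Y$, which are polynomials without constant term in $e^X-1$ and $e^Y-1$ respectively. So it contains $XY$, and the closed linear span of $G$ is $\cA$. The remaining assertions now follow from parts (ii) and (iii) of Theorem~\ref{main}.
\end{proof}

\end{document}
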